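# Optimal Distribution-Free Rates for a Class of Stochastic Hidden Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimizing $F(x)=\mathbb E[f(\phi(x,\xi))]$ over a box, where $f$ is convex, $\phi$ acts coordinatewise, and $F$ is convex in the variable $u=g(x):=\mathbb E[\phi(x,\xi)]$. Chen, He, Hu and Ye obtained $\tilde{\mathcal O}(\epsilon^{-2})$ sample and gradient complexities when the unknown map $g$ is smooth and its derivative is bounded away from zero. We remove both conditions, together with the logarithmic factors and the differentiability of $f$ and $\phi$. If $\phi$ is monotone in $\xi$, as in all of their examples, our Lifted Stochastic Gradient method has expected error at most $7L_fL_\phi D/\sqrt T$ after $T$ samples and $T$ subgradients. Here $L_f$ and $L_\phi$ are Lipschitz constants and $D$ is the diameter of the box. We show that no algorithm can improve this bound by more than an absolute constant. Without monotonicity in $\xi$, a variant keeps the same gradient complexity and uses a factor $\mathcal O(d)$ more samples in dimension $d$. For booking limit control, our bound holds for arbitrary independent demands, including discrete ones. It also holds for positively dependent demands under a supermodularity condition.

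## 1. Introduction

Many inventory and revenue management models take the form

$$
\min_{x\in\mathcal X}\ F(x):=\mathbb E\big[f(\phi(x,\xi))\big],\qquad \phi(x,\xi)=\big(\phi_1(x_1,\xi_1),\dots,\phi_d(x_d,\xi_d)\big),\tag{1}
$$

where $\mathcal X$ is a box, $f$ is convex, and each $\phi_i$ is nondecreasing in $x_i$. The distribution of $\xi$ is accessible only through i.i.d. samples. The leading example is the truncation $\phi(x,\xi)=x\wedge\xi$, in which an order is cut by a random capacity or a booking limit is cut by a random demand.

Although $F$ is nonconvex, Feng and Shanthikumar (2018) gave conditions under which it is convex in $u=g(x):=\mathbb E[\phi(x,\xi)]$. Chen et al. (2022) used this to design the Mirror Stochastic Gradient (MSG) method. Their main result, Theorem 3.2 of that paper, gives $\tilde{\mathcal O}(\epsilon^{-2})$ sample and gradient complexities for an $\epsilon$-optimal solution, provided that

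$$
\nabla g(x)\succeq\mu_gI\ \text{ for some }\mu_g>0,\qquad \nabla g\text{ is }S_g\text{-Lipschitz on }\mathcal X.\tag{2}
$$

Condition (2) is a real restriction. For the truncation, $g_i'(x_i)=\mathbb P(\xi_i>x_i)$. Smoothness of $g$ therefore rules out integer demand, and for such demand their Theorem 4.1 has an error term that does not vanish with more samples. Moreover, $\mu_g$ is the probability that demand exceeds the largest admissible booking limit. This can be tiny, and the sample bound grows like $\mu_g^{-5}$.

This paper shows that (2) is unnecessary and determines the optimal rate. We never invert $\nabla g$. We cut each coordinate into cells and run stochastic gradient descent on weights that say how much of each cell is used. We then convert the weights to a feasible decision with the same empirical mean outcome.

Table 1 compares the bounds in terms of $N:=(L_fL_\phi D/\epsilon)^2$. The MSG row is obtained by optimizing the stepsize in their Theorem 3.2. In it, $K$ is of order $(L_\phi/\mu_g)\log(1/\epsilon)$ and $\kappa=1+(S_g/L_\phi)\max_{x\in\mathcal X}\|x\|$.

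**Table 1. Complexities for expected error $\epsilon$**

| Algorithm | Conditions beyond Assumption 2.1 | Samples | Gradients |
|---|---|---|---|
| MSG (Chen et al. 2022) | independence, differentiability, (2) | $\mathcal O(\kappa K^5N)$ | $\mathcal O(\kappa K^4N)$ |
| LSG (Theorem 3.1) | monotone in $\xi$; independence, or positive dependence with supermodularity | $\lceil49N\rceil$ | $\lceil49N\rceil$ |
| Sorted LSG (Theorem 3.2) | independence | $\mathcal O(dN)$ | $\mathcal O(N)$ |
| Any algorithm (Theorem 3.3) | even under all of the above | $\ge N/576$ | – |

### 1.1. Contributions

**A distribution-free optimal rate.** The Lifted Stochastic Gradient (LSG) method attains the rate of stochastic convex optimization, with an absolute constant in place of all dependence on $\mu_g$, $S_g$ and $\log(1/\epsilon)$. A sorted variant gives $\mathcal O(\epsilon^{-2})$ complexities on the whole class of Chen et al. (2022), again without (2).

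**A matching lower bound.** Our lower bound applies to every algorithm, even one that knows $f$. For boxes with unit sides it shows that the sample complexity of LSG, which is linear in $d$, is optimal. Chen et al. (2022) asked whether the dependence on the dimension can be removed; it cannot.

**Discrete and dependent demands.** We eliminate the nonvanishing error term for discrete demands. We also obtain the optimal rate for positively dependent $\xi$ when $f$ is supermodular. Efficient algorithms under positive dependence are the first open problem in the conclusion of Chen et al. (2022).

### 1.2. Literature Review

#### 1.2.1. Gradient Methods under Hidden Convexity.

Fatkhullin et al. (2023) proved an $\tilde{\mathcal O}(\epsilon^{-3})$ bound for projected stochastic subgradient methods when $F$ is weakly convex and the transformation has a Lipschitz inverse. Improving on Ghai et al. (2022), Barakat et al. (2026) proved $\mathcal O(\sqrt T)$ regret for online gradient descent with exact gradients. They require a Hessian compatibility condition and bounded first and second derivatives of the inverse transformation. Tyurin et al. (2026) report an $\tilde{\mathcal O}(\epsilon^{-2})$ bound for unconstrained nonsmooth problems whose transformation is bi-Lipschitz with a Lipschitz Jacobian.

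These results allow nonseparable transformations and use only first-order feedback, so we do not subsume them outside problem (1). On problem (1), their constants depend on the conditioning of $g$, and none of them covers discrete demand in general.

Chen et al. (2022) also study a sample average method that avoids (2). For the truncation it uses $\tilde{\mathcal O}(d\epsilon^{-2})$ samples, where the hidden constant includes a variance proxy for the cost, and $\tilde{\mathcal O}(d^2\epsilon^{-4})$ gradients. They remark that a modified estimator lowers the latter to $\mathcal O(d^2\epsilon^{-2})$.

#### 1.2.2. Relaxations for Truncated Decisions.

The idea of convexifying (1) by letting the outcome be a more general function of $\xi$ is due to Chen et al. (2018). Chen and Gao (2019) and Feng et al. (2019) developed it under positive dependence, and Gao (2017) explored its computation. For the truncation, our lifted variables describe piecewise linear decision rules in such a relaxation. Matching mean outcomes is the change of variables of Feng and Shanthikumar (2018). Encoding a scalar by threshold indicators is also used by Bach (2019), and our weight update is the online gradient descent of Zinkevich (2003). The new ingredients are the way these ideas are combined and the bound on the cost of matching *empirical* means (Lemma 2.3).

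### Organization

Section 2 presents the assumptions and algorithms, Section 3 the complexity bounds, and Section 4 the application to revenue management. The proofs are in the appendices.

### Preliminaries

The norm $\|\cdot\|$ is Euclidean, $[n]=\{1,\dots,n\}$, and $\Pi$ denotes projection. We write $\mathcal X=\prod_i\mathcal X_i$ with $\mathcal X_i=[\underline X_i,\bar X_i]$, and

$$
D_i=\bar X_i-\underline X_i>0,\qquad D=\Big(\sum_iD_i^2\Big)^{1/2},\qquad R_i=L_\phi D_i,\qquad R=L_\phi D.
$$

All given functions are Borel, and $x^*$ is a minimizer of (1).

For an integrable random variable $Y$ with quantile function $q$ and for $\alpha\in[0,1)$, let $C_\alpha(Y)=\int_\alpha^1q(\omega)\,d\omega$. This is $1-\alpha$ times the conditional value-at-risk (Rockafellar and Uryasev 2002). We use its standard properties: it is subadditive and positively homogeneous, and

$$
C_\alpha(Y)=\inf_{t\in\mathbb R}\big\{(1-\alpha)t+\mathbb E(Y-t)_+\big\},\qquad C_\alpha(Y)\ge\mathbb E[Y\mathbf 1_E]\ \text{ if }\mathbb P(E)=1-\alpha.\tag{3}
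$$

## 2. Lifted Reformulation and Algorithmic Design

Let $g_i(x_i)=\mathbb E[\phi_i(x_i,\xi_i)]$ and $g_i^{-1}(u)=\min\{x_i\in\mathcal X_i:g_i(x_i)\ge u\}$.

**Assumption 2.1.**

(a) For every $i$ and $\xi_i$, the function $\phi_i(\cdot,\xi_i)$ is nondecreasing and $L_\phi$-Lipschitz on $\mathcal X_i$. Each $g_i$ is finite.

(b) For every $i$, the family $Y(u)=\phi_i(g_i^{-1}(u),\xi_i)$ is stochastically linear in midpoint. That is, for all $u,u'\in g_i(\mathcal X_i)$ there is a coupling $(Z,Z')$ of $Y(u)$ and $Y(u')$ such that $\mathbb Eh(Y(\frac{u+u'}2))\le\mathbb Eh(\frac{Z+Z'}2)$ for all convex $h$.

(c) The function $f$ is convex and $L_f$-Lipschitz on a possibly unbounded box containing the range of $\phi$, and $\nabla f$ is a fixed selection of subgradients on that box. Queried at $z$, an oracle uses fresh randomness to return $v$ with $\mathbb Ev=\nabla f(z)$ and $\mathbb E\|v\|^2\le L_f^2$.

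Together with independence of the coordinates of $\xi$, these are Assumptions 2.1 and 2.2 of Chen et al. (2022), with differentiability dropped and gradient noise allowed. Their Assumption 2.3, which is (2), is not used in this paper. Our sharpest result uses the following ordering.

**Assumption 2.2.** Each $\phi_i(x_i,\cdot)$ is nondecreasing, and one of the following holds.

(I) The coordinates of $\xi$ are independent.

(II) For every $i$ and every bounded nondecreasing $h$, the map $s\mapsto\mathbb E[h(\xi_{-i})\mid\xi_i=s]$ is nondecreasing. In addition, every component of $\nabla f$ is nondecreasing in every argument.

In case (I), $\phi_i$ may instead be nonincreasing in $\xi_i$, since $\xi_i$ can be replaced by $-\xi_i$. All four random functions listed by Chen et al. (2022) are monotone in $\xi_i$. Case (II) follows the positive dependence setting of Chen and Gao (2019). For differentiable $f$, its condition on $\nabla f$ is supermodularity.

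Fix an integer $M\ge1$ and grid points $s_{ik}=\underline X_i+kD_i/M$ for $k=0,\dots,M$. For $k\in[M]$ define the increments and their means

$$
\delta_{ik}(\xi_i)=\phi_i(s_{ik},\xi_i)-\phi_i(s_{i,k-1},\xi_i)\in[0,R_i/M],\qquad\Delta_{ik}=\mathbb E[\delta_{ik}(\xi_i)].
$$

We write $\delta_i(\xi_i)$ and $\Delta_i$ for the corresponding vectors in $\mathbb R^M$. A decision $x_i$ is encoded by the vector $\tau_i(x_i)\in[0,1]^M$ with entries

$$
\tau_{ik}(x_i)=\Pi_{[0,1]}\big(M(x_i-s_{i,k-1})/D_i\big).
$$

It has the form $(1,\dots,1,\theta,0,\dots,0)$.

**Lemma 2.1.** *Under Assumption 2.1(a), for all $x_i$ and $\xi_i$,*

$$
\big|\phi_i(x_i,\xi_i)-\phi_i(\underline X_i,\xi_i)-\langle\tau_i(x_i),\delta_i(\xi_i)\rangle\big|\le R_i/(4M).
$$

*The left side is zero if $\phi_i(\cdot,\xi_i)$ is affine on each cell.*

Call $\lambda\in\mathbb R^M$ *ordered* for coordinate $i$ if $\lambda_k\Delta_{il}\le\lambda_l\Delta_{ik}$ whenever $k<l$. On cells with $\Delta_{ik}>0$, this says that $\lambda_k/\Delta_{ik}$ is nondecreasing. Define also

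$$
\Delta_{ik}(\alpha)=C_\alpha\big(\phi_i(s_{ik},\xi_i)\big)-C_\alpha\big(\phi_i(s_{i,k-1},\xi_i)\big),
$$

so that $\Delta_{ik}(0)=\Delta_{ik}$. The next lemma is the only place where we use Assumption 2.1(b).

**Lemma 2.2.** *Suppose that Assumption 2.1 holds.*

*(a) For every $\alpha\in[0,1)$, the vector $\Delta_i(\alpha)$ is ordered, and $0\le\Delta_{ik}(\alpha)\le\Delta_{ik}$ for all $k$.*

*(b) If Assumption 2.2 also holds, then $\mathbb E[\nabla_if(\phi(x,\xi))\,\delta_i(\xi_i)]$ is ordered for every $x\in\mathcal X$.*

### 2.1. Intuition of LSG (Algorithm 1)

Replace $\tau_i(x_i)$ by an arbitrary $w_i\in[0,1]^M$. The lifted outcome $\phi_i(\underline X_i,\xi_i)+\langle w_i,\delta_i(\xi_i)\rangle$ is affine in $w_i$. Gradient steps in $w$ therefore need no preconditioning.

A general $w_i$ is not a feasible decision. By Lemma 2.2(b), however, earlier cells have a lower linearized cost per unit of mean outcome. So we can move the weight into the earliest cells while preserving $\langle w_i,\Delta_i\rangle$. This produces a vector $\tau_i(x_i)$ without increasing the linearized cost. Since $\Delta_i$ is unknown, LSG uses its running average.

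> **Algorithm 1: Lifted Stochastic Gradient (LSG)**
>
> **Input:** integers $T$ and $M$.
>
> Set $\gamma=R/(2L_f\sqrt T)$, $\gamma_i=\gamma M/R_i^2$, $w_i^1=(\frac12,\dots,\frac12)$ and $\hat\Delta_i^1=0$.
>
> **For** $t=1,\dots,T$:
> 1. For each $i$, let $x_i^t$ be the smallest point of $\mathcal X_i$ with $\langle\tau_i(x_i^t),\hat\Delta_i^t\rangle=\langle w_i^t,\hat\Delta_i^t\rangle$.
> 2. Draw $\xi^t$ and query the oracle at $\phi(x^t,\xi^t)$ to obtain $v^t$.
> 3. For each $i$, set $w_i^{t+1}=\Pi_{[0,1]^M}\big(w_i^t-\gamma_iv_i^t\,\delta_i(\xi_i^t)\big)$.
> 4. For each $i$, set $\hat\Delta_i^{t+1}=\frac1t\sum_{j\le t}\delta_i(\xi_i^j)$.
>
> **Output:** $\hat x^T$, drawn uniformly from $x^1,\dots,x^T$.

The point in step 1 exists by the intermediate value theorem, and one pass over the partial sums of $\hat\Delta_i^t$ finds it.

The main difficulty is the error in $\hat\Delta_i^t$. Multiplying the error in each mean by the worst-case slope $L_f$ would lose a factor $\sqrt d$. The following lemma avoids this loss by measuring the error in the Hellinger distance

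$$
H(\hat\Delta_i,\Delta_i)=\Big(\sum_k\big(\hat\Delta_{ik}^{1/2}-\Delta_{ik}^{1/2}\big)^2\Big)^{1/2}.
$$

**Lemma 2.3.** *Suppose that Assumption 2.1(a) holds, and fix $i$.*

*(a) Let $m$ be a square-integrable random variable such that $\lambda=\mathbb E[m\,\delta_i(\xi_i)]$ is ordered. Let $w\in[0,1]^M$, $\hat\Delta\in\mathbb R_+^M$ and $x_i\in\mathcal X_i$ satisfy $\langle\tau_i(x_i)-w,\hat\Delta\rangle=0$. Then*

$$
\langle\tau_i(x_i)-w,\lambda\rangle\le2\sqrt2\,\big(R_i\,\mathbb Em^2\big)^{1/2}H(\hat\Delta,\Delta_i).
$$

*(b) The averages in Algorithm 1 satisfy $\mathbb E\,H(\hat\Delta_i^t,\Delta_i)^2\le R_i/\max\{1,t-1\}$.*

Part (a) holds for every $w$ and $\hat\Delta$, so the same samples can drive steps 3 and 4. Neither bound depends on $M$.

### 2.2. Intuition of Sorted LSG (Algorithm 2)

Assumption 2.1(b) concerns only the marginal laws of $\phi_i(x_i,\xi_i)$. If $\phi_i$ is not monotone in $\xi_i$, then Lemma 2.2(b) is no longer available. We restore monotonicity by sorting a sample separately at each value of $x_i$.

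> **Algorithm 2: Sorted LSG**
>
> **Input:** integers $n$, $T$ and $M$.
> 1. Draw $\xi^1,\dots,\xi^n$. Let $\tilde\phi_i(x_i,j)$ be the $j$-th smallest of $\phi_i(x_i,\xi_i^1),\dots,\phi_i(x_i,\xi_i^n)$.
> 2. Run Algorithm 1 with $\tilde\phi$ in place of $\phi$, and with an index vector $J$, uniform on $[n]^d$, in place of $\xi$. At every iteration, use the exact mean increments of this finite instance as $\hat\Delta_i^t$.
>
> **Output:** the resulting $\hat x^T$.

## 3. Global Convergence and Complexity Bounds

Our main result is proved in Appendix B.

**Theorem 3.1.** *Under Assumptions 2.1 and 2.2, LSG satisfies*

$$
\mathbb E[F(\hat x^T)-F(x^*)]\le L_fL_\phi D\Big(\frac1{2\sqrt T}+\frac{4\sqrt2}{\sqrt T}+\frac1{2M}\Big).\tag{4}
$$

*The last term can be omitted if every $\phi_i(\cdot,\xi_i)$ is affine on each cell. In that case, or when $M\ge\sqrt T$,*

$$
\mathbb E[F(\hat x^T)-F(x^*)]\le\frac{7L_fL_\phi D}{\sqrt T}.
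$$

The three terms in (4) come from gradient descent, from matching empirical means, and from the grid. Each iteration uses one sample and one subgradient, so both complexities are at most $\lceil49N\rceil$. The subgradient is taken at the realized outcome of a feasible decision. Thus the theorem also bounds the expected regret $\sum_t\mathbb E[F(x^t)-F(x^*)]$ by $7L_fL_\phi D\sqrt T$.

The next theorem does not require monotonicity in $\xi$, so it covers every instance to which the MSG theorem applies. It is proved in Appendix C.

**Theorem 3.2.** *Suppose that Assumption 2.1 holds and that the coordinates of $\xi$ are independent. Sorted LSG with $M\ge\sqrt T$ satisfies*

$$
\mathbb E[F(\hat x^T)-F(x^*)]\le L_fL_\phi\Big(\frac D{\sqrt T}+\frac{35\sum_iD_i}{\sqrt n}\Big).
$$

Since $\sum_iD_i\le\sqrt d\,D$, it suffices to use $\lceil4N\rceil$ subgradients and $\lceil4900\,dN\rceil$ samples. This improves the MSG bounds in $\epsilon$, $\mu_g$ and $S_g$. When (2) holds with good constants, its sample bound can be weaker in $d$.

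Finally, Theorem 3.1 is optimal up to a constant. The proof, in Appendix D, uses the hypercube testing argument familiar from Agarwal et al. (2009).

**Theorem 3.3.** *Let $d\ge2$ and $n\ge1$. There exist a box with unit sides and a smooth convex $1$-Lipschitz function $f$ with the following property, where $\phi(x,\xi)=x\wedge\xi$. For every algorithm that knows $f$ and sees $n$ samples, there is a distribution of $\xi$ for which its output $\hat x$ satisfies*

$$
\mathbb E[F(\hat x)-F(x^*)]\ge\frac D{24\sqrt n}.
$$

*The distribution satisfies Assumptions 2.1 and 2.2(I), and it satisfies (2) with $\mu_g=1/4$ and $S_g=0$.*

Rescaling $x$, $\xi$, $\phi$ and $f$ gives the bound $L_fL_\phi D/(24\sqrt n)$ for arbitrary Lipschitz constants and any common side length. Condition (2) therefore does not improve the worst-case sample complexity.

## 4. Applications

The following corollary specializes Theorem 3.1 to the truncation. It is proved in Appendix E.

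**Corollary 4.1.** *Let $\phi(x,\xi)=x\wedge\xi$ with $\xi\ge0$, and let $f$ satisfy Assumption 2.1(c). Suppose that (I) or (II) of Assumption 2.2 holds. Then, for arbitrary marginal distributions, LSG with $M\ge\sqrt T$ has expected error at most $7L_fD/\sqrt T$. If $\xi$ is integer valued and $\mathcal X=[0,M]^d$, the same bound holds for every $T$ with these $M$ unit cells.*

### 4.1. Network Revenue Management

Consider the booking limit model of Chen et al. (2022) in which all reservations show up and fractional limits are allowed. In its passenger version, the negative revenue from accepted reservations $z=x\wedge\xi$ is

$$
f(z)=-r^\top z+\mathbb E[\Gamma(z,c)],\qquad\Gamma(z,c)=\min\{p^\top(z-y):Ay\le c,\ 0\le y\le z\}.
$$

The fares $r$, penalties $p$, consumption matrix $A$ and random capacity $c$ are nonnegative, and $c$ is independent of demand. Linear programming duality gives

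$$
\Gamma(z,c)=\max_{\pi\ge0}\big\{z^\top(p\wedge A^\top\pi)-c^\top\pi\big\}.
$$

A measurable choice of maximizer $\pi^*$ for one sampled capacity yields the oracle $v=-r+p\wedge A^\top\pi^*$, with $L_f=\|r\vee p\|$. Hence $\lceil49\|r\vee p\|^2D^2/\epsilon^2\rceil$ linear programs suffice for any independent demands. With integer demands, the remaining work is $\mathcal O(dM)$ per iteration, regardless of $\epsilon$.

### 4.2. Correlated Demands

On a single leg, order the classes so that $p_1\ge\dots\ge p_d\ge p_{d+1}:=0$. Rejecting the cheapest reservations first gives

$$
\Gamma(z,c)=\sum_k(p_k-p_{k+1})(z_1+\dots+z_k-c)_+.
$$

The subgradient $v_i=-r_i+\sum_{k\ge i}(p_k-p_{k+1})\mathbf 1\{z_1+\dots+z_k>c\}$ is nondecreasing in $z$, as (II) requires.

Suppose that $\xi_i=h_i(W_i)$, where each $h_i$ is nondecreasing and $W$ is Gaussian with nonnegative correlations. Given $W_i=s$, the vector $W_{-i}$ has a fixed covariance and a mean that is nondecreasing in $s$. Conditioning on $\xi_i$ averages over ordered intervals of $s$, so the dependence condition in (II) holds. The corollary thus covers, for example, Poisson demands joined by such a Gaussian copula.

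## 5. Conclusion and Future Directions

For random functions that are monotone in $\xi$, the minimax error for problem (1) with $T$ samples is of order $L_fL_\phi D/\sqrt T$. Attaining it requires no regularity of the transformation beyond Assumption 2.1.

Our results concern sample and gradient complexity, and we report no experiments. Four questions remain.

1. For general distributions, LSG uses $\mathcal O(d\sqrt T)$ arithmetic operations per iteration, which is more than MSG uses as $\epsilon\to0$. Can this be reduced?
2. LSG evaluates $\phi(\cdot,\xi^t)$ on the whole grid. This is possible when $\xi^t$ is observed, but not when demand is censored. Is the same rate attainable under censoring?
3. Is the extra factor $d$ in the sample bound of Theorem 3.2 necessary?
4. Random no-shows make $f$ only componentwise convex. As with MSG, our guarantees do not cover that case.

# Appendices

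Appendix A proves the lemmas of Section 2 and a regret inequality used for both algorithms. Appendices B–D prove the three theorems, and Appendix E proves the corollary. When one coordinate is fixed, we drop the index $i$ from $\phi,g,x,\xi,s,\delta,\Delta$ and $\tau$.

## Appendix A. Technical Details

### A.1. Proof of Lemma 2.1

Write $x=s_{k-1}+\theta D_i/M$ with $\theta\in[0,1]$. Set

$$
a=\phi(x,\xi)-\phi(s_{k-1},\xi)\in[0,\theta R_i/M],\qquad b=\phi(s_k,\xi)-\phi(x,\xi)\in[0,(1-\theta)R_i/M].
$$

The difference to be bounded is $a-\theta(a+b)=(1-\theta)a-\theta b$. Its absolute value is at most $\theta(1-\theta)R_i/M\le R_i/(4M)$. It vanishes if $\phi(\cdot,\xi)$ is affine on the cell. ∎

### A.2. Proof of Lemma 2.2

**(a)** If $Y\le Y'$ almost surely, then their quantile functions are ordered, so

$$
0\le C_\alpha(Y')-C_\alpha(Y)\le\mathbb EY'-\mathbb EY.\tag{5}
$$

This gives $0\le\Delta_k(\alpha)\le\Delta_k$.

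Let $\Psi(u)=C_\alpha(\phi(g^{-1}(u),\xi))$. Since $g$ is continuous, $g(g^{-1}(u))=u$. By (5), $\Psi$ is $1$-Lipschitz and $C_\alpha(\phi(x,\xi))=\Psi(g(x))$ for all $x$. Assumption 2.1(b), the first formula in (3), and subadditivity give

$$
\Psi\Big(\frac{u+u'}2\Big)\le C_\alpha\Big(\frac{Z+Z'}2\Big)\le\frac{\Psi(u)+\Psi(u')}2.
$$

Hence $\Psi$ is convex. When $\Delta_k>0$, the ratio $\Delta_k(\alpha)/\Delta_k$ is the slope of $\Psi$ over $[g(s_{k-1}),g(s_k)]$, and these slopes are nondecreasing in $k$. When $\Delta_k=0$, also $\Delta_k(\alpha)=0$. So $\Delta(\alpha)$ is ordered.

**(b)** Keeping the index $i$, let $\bar m(s)=\mathbb E[\nabla_if(\phi(x,\xi))\mid\xi_i=s]$. Jensen's inequality and Assumption 2.1(c) give $\|\nabla f\|\le L_f$, so $\bar m$ is bounded. We claim that it is nondecreasing.

- In case (I), monotonicity of the subdifferential shows that $\nabla_if(z)$ is nondecreasing in $z_i$. Also, $\phi_i(x_i,s)$ is nondecreasing in $s$, and the law of $\xi_{-i}$ does not depend on $s$.
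- In case (II), $\nabla_if(\phi(x,\xi))$ is nondecreasing in all coordinates of $\xi$, and the conditional law of $\xi_{-i}$ increases stochastically with $s$.

Let $Q$ be the quantile function of $\xi_i$. Since $\bar m\circ Q$ is bounded and nondecreasing, there are a constant $m_0$ and a finite measure $\nu\ge0$ on $(0,1)$ such that

$$
\bar m(Q(\omega))=m_0+\int\mathbf 1\{\omega>\alpha\}\,\nu(d\alpha)\quad\text{for almost every }\omega.
$$

The map $\omega\mapsto\phi_i(s_{ik},Q(\omega))$ is nondecreasing, so it agrees almost everywhere with the quantile function of $\phi_i(s_{ik},\xi_i)$. By Fubini's theorem,

$$
\mathbb E[\nabla_if(\phi(x,\xi))\,\delta_i(\xi_i)]=m_0\Delta_i+\int\Delta_i(\alpha)\,\nu(d\alpha).
$$

The vector $m_0\Delta_i$ satisfies the ordering inequalities with equality. The integral is ordered by part (a). ∎

### A.3. Proof of Lemma 2.3

**(a)** Put $e=\tau(x)-w$. Since $\tau(x)=(1,\dots,1,\theta,0,\dots,0)$ and $w\in[0,1]^M$,

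$$
|e_k|\le1\ \text{ for all }k,\qquad e_k>0>e_l\ \Longrightarrow\ k<l.\tag{6}
$$

Let $a$ and $b$ be the positive and negative parts of $e$. Define

$$
A=\langle a,\Delta\rangle,\quad B=\langle b,\Delta\rangle,\quad P_a=\langle a,\lambda\rangle,\quad P_b=\langle b,\lambda\rangle,\quad\sigma=(R_i\,\mathbb Em^2)^{1/2}.
$$

We must bound $P_a-P_b$.

The variable $\langle a,\delta(\xi)\rangle$ lies in $[0,R_i]$ and has mean $A$, so its second moment is at most $R_iA$. The same holds for $b$ and $B$. The Cauchy–Schwarz inequality gives

$$
|P_a|\le\sigma\sqrt A,\qquad|P_b|\le\sigma\sqrt B.
$$

Since $\lambda$ is ordered, (6) gives

$$
P_aB-P_bA=\sum_{k,l}a_kb_l(\lambda_k\Delta_l-\lambda_l\Delta_k)\le0.
$$

If $A\ge B$ and $A>0$, it follows that

$$
P_a-P_b\le P_a\frac{A-B}A\le\sigma\frac{A-B}{\sqrt A}\le2\sigma(\sqrt A-\sqrt B).
$$

If $B>A$, then similarly $P_a-P_b\le-P_b(B-A)/B\le2\sigma(\sqrt B-\sqrt A)$. If $A=B=0$, then $P_a=P_b=0$. In all cases,

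$$
P_a-P_b\le2\sigma\,|\sqrt A-\sqrt B|.\tag{7}
$$

By hypothesis, $\langle a,\hat\Delta\rangle=\langle b,\hat\Delta\rangle$. Call this common value $\hat A$, and let $h_k=\hat\Delta_k^{1/2}-\Delta_k^{1/2}$. Now $\sqrt A$ is the Euclidean norm of the vector $(\sqrt{a_k\Delta_k})_k$, and $\sqrt B$ and $\sqrt{\hat A}$ have analogous forms. The triangle inequality gives

$$
|\sqrt A-\sqrt B|\le\big|\sqrt A-\sqrt{\hat A}\big|+\big|\sqrt B-\sqrt{\hat A}\big|\le\Big(\sum_ka_kh_k^2\Big)^{1/2}+\Big(\sum_kb_kh_k^2\Big)^{1/2}\le\sqrt2\,H(\hat\Delta,\Delta).
$$

The last step uses $a_k+b_k\le1$. Combining this with (7) proves (a).

**(b)** For $t=1$, the squared distance is $\sum_k\Delta_k\le R_i$. Let $t\ge2$. If $\Delta_k=0$, then $\hat\Delta_k^t=0$ almost surely. Otherwise, since $0\le\delta_k\le R_i/M$,

$$
\mathbb E\Big(\sqrt{\hat\Delta_k^t}-\sqrt{\Delta_k}\Big)^2\le\frac{\mathbb E(\hat\Delta_k^t-\Delta_k)^2}{\Delta_k}\le\frac{\mathbb E[\delta_k^2]}{(t-1)\Delta_k}\le\frac{R_i}{M(t-1)}.
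$$

Summing over $k$ completes the proof. ∎

### A.4. A Regret Inequality

Let $\mathbb E_t$ denote expectation conditional on the first $t-1$ iterations. Define

$$
m_i^t=\nabla_if(\phi(x^t,\xi^t)),\qquad\lambda_i^t=\mathbb E_t[m_i^t\,\delta_i(\xi_i^t)],\qquad\rho_i^t=\langle\tau_i(x_i^t)-w_i^t,\lambda_i^t\rangle.
$$

**Lemma A.1.** *Suppose that Assumption 2.1(a),(c) holds. Run steps 2 and 3 of Algorithm 1 with any points $x^t\in\mathcal X$ determined by the first $t-1$ iterations. Then, for every $y\in\mathcal X$,*

$$
\mathbb E[F(\hat x^T)]-F(y)\le\frac{L_fR}{2\sqrt T}+\frac{L_fR}{2M}+\frac1T\sum_{t=1}^T\sum_{i=1}^d\mathbb E\rho_i^t.
$$

*The second term can be omitted if every $\phi_i(\cdot,\xi_i)$ is affine on each cell.*

*Proof.* Convexity of $f$ and Lemma 2.1, applied at $x^t$ and at $y$, give

$$
\begin{aligned}
F(x^t)-F(y)&\le\sum_i\mathbb E_t\big[m_i^t\big(\phi_i(x_i^t,\xi_i^t)-\phi_i(y_i,\xi_i^t)\big)\big]\\
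&\le\sum_i\rho_i^t+\sum_i\langle w_i^t-\tau_i(y_i),\lambda_i^t\rangle+\mathbb E_t\sum_i\frac{|m_i^t|R_i}{2M}.
\end{aligned}\tag{8}
$$

The last term is at most $L_fR/(2M)$ by the Cauchy–Schwarz inequality. It is absent in the cellwise affine case.

For the middle term, note that $\|\delta_i(\xi_i^t)\|^2\le R_i^2/M$ and $\|w_i^1-\tau_i(y_i)\|^2\le M/4$. Since projection is nonexpansive,

$$
2\gamma_iv_i^t\langle w_i^t-\tau_i(y_i),\delta_i(\xi_i^t)\rangle\le\|w_i^t-\tau_i(y_i)\|^2-\|w_i^{t+1}-\tau_i(y_i)\|^2+\gamma_i^2(v_i^t)^2\frac{R_i^2}M.
$$

Divide by $2\gamma_i=2\gamma M/R_i^2$, sum over $t$ and $i$, and take expectations. The oracle is unbiased given $\xi^t$ and the past, so $\mathbb E_t[v_i^t\delta_i(\xi_i^t)]=\lambda_i^t$. We obtain

$$
\sum_{t,i}\mathbb E\langle w_i^t-\tau_i(y_i),\lambda_i^t\rangle\le\frac{R^2}{8\gamma}+\frac{\gamma TL_f^2}2=\frac{L_fR\sqrt T}2.
$$

Averaging (8) over $t$ completes the proof. ∎

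## Appendix B. Proof of Theorem 3.1: Global Convergence of LSG

Condition on the first $t-1$ iterations. Then $x^t$, $w^t$ and $\hat\Delta^t$ are fixed, and $\xi^t$ is a fresh sample. By Lemma 2.2(b), each $\lambda_i^t$ is ordered. By step 1 of the algorithm, Lemma 2.3(a) applies. Writing $H_{it}=H(\hat\Delta_i^t,\Delta_i)$, we get

$$
\sum_i\rho_i^t\le2\sqrt2\sum_i\big(\mathbb E_t(m_i^t)^2\big)^{1/2}R_i^{1/2}H_{it}\le2\sqrt2\,L_f\Big(\sum_iR_iH_{it}^2\Big)^{1/2}.
$$

The second inequality uses Cauchy–Schwarz and $\sum_i(m_i^t)^2\le L_f^2$. Jensen's inequality and Lemma 2.3(b) then yield

$$
\sum_i\mathbb E\rho_i^t\le\frac{2\sqrt2\,L_fR}{\sqrt{\max\{1,t-1\}}}.
$$

Since $\sum_{t\le T}\max\{1,t-1\}^{-1/2}\le2\sqrt T$, Lemma A.1 with $y=x^*$ gives (4). The final claim follows from $1+4\sqrt2<7$. ∎

## Appendix C. Proof of Theorem 3.2: Global Convergence of Sorted LSG

Let $S=(\xi^1,\dots,\xi^n)$ and $\tilde F(x)=\mathbb E_J[f(\tilde\phi(x,J))]$. Order statistics are monotone and $1$-Lipschitz in the maximum norm. Given $S$, the sorted instance therefore satisfies Assumption 2.1(a),(c).

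Let $\tilde\delta_{ik}(j)$ be the increments of $\tilde\phi_i(\cdot,j)$. For $l=0,\dots,n-1$, put

$$
\tilde\Delta_{ik}(l/n)=\frac1n\sum_{j>l}\tilde\delta_{ik}(j),\qquad\eta_i=\max_{0\le l<n}\sum_k\big|\tilde\Delta_{ik}(l/n)-\Delta_{ik}(l/n)\big|.
$$

The algorithm uses $\hat\Delta_i^t=\tilde\Delta_i(0)$. The sorted instance need not satisfy Assumption 2.1(b), and $\eta_i$ controls the resulting error.

**Step 1: The cost of mean matching.** We show that $\rho_i^t\le4L_f\eta_i$ on the sorted instance. Fix $i$, $t$ and $\alpha=l/n$. Let $e=\tau(x^t)-w^t$ for this coordinate. It satisfies (6), and $\langle e,\tilde\Delta(0)\rangle=0$.

Let $r$ be the largest ratio $\Delta_k(\alpha)/\Delta_k$ over the indices with $e_k>0$ and $\Delta_k>0$. Set $r=0$ if there is no such index. By Lemma 2.2(a) and (6), we have $r\in[0,1]$ and $e_k(\Delta_k(\alpha)-r\Delta_k)\le0$ for every $k$. Hence

$$
\langle e,\tilde\Delta(\alpha)\rangle\le\eta_i+\langle e,\Delta(\alpha)\rangle\le\eta_i+r\langle e,\Delta(0)-\tilde\Delta(0)\rangle\le2\eta_i.
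$$

The sorted instance satisfies Assumption 2.2(I). As in Appendix A.2, the function $\bar m(j)=\mathbb E_J[\nabla_if(\tilde\phi(x^t,J))\mid J_i=j]$ is nondecreasing, with values in $[-L_f,L_f]$. Summation by parts gives

$$
\lambda_i^t=\bar m(1)\tilde\Delta(0)+\sum_{l=1}^{n-1}\big(\bar m(l+1)-\bar m(l)\big)\tilde\Delta(l/n).
$$

Taking the inner product with $e$ gives $\rho_i^t\le2L_f\cdot2\eta_i$. Now apply Lemma A.1 conditionally on $S$, with $y=x^*$ and $M\ge\sqrt T$:

$$
\mathbb E[\tilde F(\hat x^T)-\tilde F(x^*)]\le\frac{L_fR}{\sqrt T}+4L_f\sum_i\mathbb E\eta_i.\tag{9}
$$

**Step 2: The expectation of $\eta_i$.** We show that $\mathbb E\eta_i\le8R_i/\sqrt n$. Fix $i$ and define the Lipschitz functions

$$
V_l(s)=C_{l/n}(\phi(s,\xi)),\qquad\tilde V_l(s)=\frac1n\sum_{j>l}\tilde\phi(s,j).
$$

Their increments over the cells are $\Delta_k(l/n)$ and $\tilde\Delta_k(l/n)$. Therefore

$$
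\eta_i\le\int_{\mathcal X_i}\max_l|\tilde V_l'(s)-V_l'(s)|\,ds.\tag{10}
$$

Lipschitz functions are differentiable almost everywhere. By Fubini's theorem, almost every interior point $s$ has two properties: all $V_l$ are differentiable at $s$, and almost surely $\phi(\cdot,\xi)$ and all $\tilde V_l$ are differentiable at $s$. Fix such an $s$.

Let $q$ be the quantile function of $\phi(s,\xi)$. After enlarging the probability space, take $U$ uniform on $(0,1)$ with $\phi(s,\xi)=q(U)$ almost surely. Let $b=\partial_s\phi(s,\xi)\in[0,L_\phi]$. Attach $(b_j,U_j)$ to each sample $\xi^j$ in the same way, so that these pairs are i.i.d.

By (3), the function $s'\mapsto\mathbb E[\phi(s',\xi)\mathbf 1\{U>l/n\}]$ lies below $V_l$, and the two agree at $s'=s$. This function is differentiable at $s$ by dominated convergence, so the two derivatives coincide there.

Similarly, let $I_l$ index the $n-l$ largest of the $U_j$. Then $s'\mapsto\frac1n\sum_{j\in I_l}\phi(s',\xi^j)$ lies below $\tilde V_l$ and touches it at $s$. Thus

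$$
V_l'(s)=\mathbb E[b\,\mathbf 1\{U>l/n\}],\qquad\tilde V_l'(s)=\frac1n\sum_{j\in I_l}b_j.
$$

The sets $I_l$ and $\{j:U_j>l/n\}$ are nested. Consequently,

$$
|\tilde V_l'(s)-V_l'(s)|\le\Big|\frac1n\sum_jb_j\mathbf 1\{U_j>l/n\}-\mathbb E[b\,\mathbf 1\{U>l/n\}]\Big|+L_\phi\Big|\frac1n\sum_j\mathbf 1\{U_j>l/n\}-\Big(1-\frac ln\Big)\Big|.
$$

By symmetrization with independent random signs $\zeta_j$, the expected maximum over $l$ of the first term is at most

$$
\frac2n\,\mathbb E\max_l\Big|\sum_j\zeta_jb_j\mathbf 1\{U_j>l/n\}\Big|.
$$

Given the data, these sums are partial sums of one martingale, taken in decreasing order of $U_j$. Doob's $L^2$ inequality bounds their expected maximum by $2L_\phi\sqrt n$. So the first term contributes at most $4L_\phi/\sqrt n$. The second term is the special case $b\equiv L_\phi$. Integrating in (10) proves the claim.

**Step 3: From $\tilde F$ to $F$.** The function $\tilde F$ is the objective under the product of the empirical marginals. In particular, $\mathbb E\tilde F(x^*)=F(x^*)$ by independence.

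We use the averaging device of Hoeffding (1963). For $a\in(\mathbb Z/n\mathbb Z)^d$, let $F_a$ be the sample average objective formed from the $n$ vectors $(\xi_1^{j+a_1},\dots,\xi_d^{j+a_d})$, with indices taken modulo $n$. By independence of the coordinates, these vectors are i.i.d. copies of $\xi$. Moreover, $\tilde F$ is the average of $F_a$ over $a$. Convexity of the supremum and symmetrization give

$$
\mathbb E\sup_x\big(F(x)-\tilde F(x)\big)\le\mathbb E\sup_x\big(F(x)-F_0(x)\big)\le\frac2n\,\mathbb E\sup_x\sum_j\zeta_jf(\phi(x,\xi^j)).
$$

We next use the vector contraction inequality of Maurer (2016). It states that if $f$ is $L_f$-Lipschitz in the Euclidean norm and $z_1,\dots,z_n$ are $\mathbb R^d$-valued maps on a countable set, then

$$
\mathbb E\sup_x\sum_j\zeta_jf(z_j(x))\le\sqrt2\,L_f\,\mathbb E\sup_x\sum_{j,i}\zeta_{ji}z_{ji}(x),
$$

where the $\zeta_{ji}$ are independent random signs. By continuity, we may apply it on a countable dense subset of $\mathcal X$, with $z_j(x)=\phi(x,\xi^j)$.

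The supremum on the right separates over the coordinates. In coordinate $i$, subtracting the mean-zero value at $\underline X_i$ gives

$$
\mathbb E\sup_{x_i}\sum_j\zeta_{ji}\phi_i(x_i,\xi_i^j)\le\int_{\mathcal X_i}\mathbb E\Big|\sum_j\zeta_{ji}\,\partial_s\phi_i(s,\xi_i^j)\Big|\,ds\le R_i\sqrt n.
$$

Hence $\mathbb E[F(\hat x^T)-\tilde F(\hat x^T)]\le2\sqrt2\,L_f\sum_iR_i/\sqrt n$. Add this to (9), use Step 2, and note that $32+2\sqrt2<35$. ∎

## Appendix D. Proof of Theorem 3.3: Lower Bound

Let $p=\lfloor d/2\rfloor\ge d/3$ and $\beta=(6n)^{-1/2}<1/2$. Take $\mathcal X_i=[1,2]$ for odd $i$ and $\mathcal X_i=[3,4]$ for even $i$, so that $D=\sqrt d$. Define

$$
f(z)=\frac1{\sqrt{2p}}\sum_{k=1}^ph(z_{2k-1}-z_{2k}),\qquad h(y)=\begin{cases}|y|,&|y|\ge1,\\(1+y^2)/2,&|y|<1.\end{cases}
$$

This function is convex, smooth and $1$-Lipschitz.

For $\theta\in\{-1,1\}^p$, let the coordinates of $\xi$ be independent. Set $\xi_i=5$ for odd $i$. Let $\xi_{2k}$ equal $5$ with probability $\pi_k=(1+\theta_k\beta)/2$, and $0$ otherwise. On $\mathcal X$, each $\phi_i(\cdot,\xi_i)$ is affine, and each $g_i$ has a constant slope of at least $1/4$. So all the stated assumptions hold.

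Every realized argument of $h$ has absolute value at least $1$. Therefore

$$
F_\theta(x)=\frac1{\sqrt{2p}}\sum_k\big(-\theta_k\beta\,x_{2k-1}+\pi_kx_{2k}\big).
$$

The minimizer has $x^*_{2k-1}=(3+\theta_k)/2$, and

$$
F_\theta(\hat x)-F_\theta(x^*)\ge\frac\beta{\sqrt{2p}}\sum_k|\hat x_{2k-1}-x^*_{2k-1}|.
$$

Consider two values of $\theta$ that differ only in coordinate $k$. The Kullback–Leibler divergence between the corresponding laws of the $n$ samples is

$$
n\beta\log\frac{1+\beta}{1-\beta}\le3n\beta^2=\frac12.
$$

By Pinsker's inequality, their total variation distance is at most $1/2$. Write $\mathbb E_+$ and $\mathbb E_-$ for the expectations under $\theta_k=1$ and $\theta_k=-1$. Since $\hat x_{2k-1}\in[1,2]$, its two expectations differ by at most $1/2$. Thus

$$
\tfrac12\mathbb E_+[2-\hat x_{2k-1}]+\tfrac12\mathbb E_-[\hat x_{2k-1}-1]\ge\tfrac14.
$$

Averaged over uniform $\theta$, the expected error is at least

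$$
\frac\beta{\sqrt{2p}}\cdot\frac p4=\frac{\sqrt p}{4\sqrt{12n}}\ge\frac{\sqrt d}{24\sqrt n}.
$$

Some $\theta$ attains at least this average. ∎

## Appendix E. Proof of Corollary 4.1

The truncation is nondecreasing in both arguments and has $L_\phi=1$. Feng and Shanthikumar (2018) showed that it is stochastically linear in midpoint. For completeness, we verify Lemma 2.2(a) directly for an arbitrary distribution, since that is the only consequence we use.

With $\bar H(s)=\mathbb P(\xi_i>s)$,

$$
\Delta_k=\int_{s_{k-1}}^{s_k}\bar H(s)\,ds,\qquad\Delta_k(\alpha)=\int_{s_{k-1}}^{s_k}\min\{1-\alpha,\bar H(s)\}\,ds.
$$

In particular, $0\le\Delta_k(\alpha)\le\Delta_k$. Since $\bar H$ is nonincreasing, for $s<s'$ we have

$$
\min\{1-\alpha,\bar H(s)\}\,\bar H(s')\le\min\{1-\alpha,\bar H(s')\}\,\bar H(s).
$$

Integrating over $s$ in cell $k$ and $s'$ in cell $l>k$ shows that $\Delta(\alpha)$ is ordered. Theorem 3.1 now gives the first claim. If $\xi_i$ is an integer, then $x_i\mapsto x_i\wedge\xi_i$ is affine on each unit cell, which gives the second. ∎
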